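# A second-moment proof of the log-normal limit for two-dimensional directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Caravenna–Sun–Zygouras theorem for the two-dimensional directed polymer at intermediate disorder: the partition function is asymptotically log-normal for $\hat\beta<1$ and vanishes for $\hat\beta\ge1$. Like Cosco and Donadini, we approximate it by a product of independent factors. Here the factorization follows from a variance identity, and Lindeberg's condition from a contraction argument. The proof uses no local limit theorem, no hypercontractivity and no moment of a partition function beyond the second. It applies unchanged to every random walk on $\mathbb Z^d$ whose expected overlap diverges and is slowly varying.

## 1. Introduction

### The theorem

Let $S$ be a random walk on $\mathbb Z^d$ started at $0$, with law $P$ and expectation $E$. Let $S'$ be an independent copy, and put
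$$p_n(x)=P(S_n=x),\qquad u_n=\sum_x p_n(x)^2=P^{\otimes2}(S_n=S'_n),\qquad R_n=\sum_{j=1}^n u_j .$$
We assume only that, as $N\to\infty$,
$$R_N\to\infty\qquad\text{and}\qquad \max_{n\le N}nu_n=o(R_N). \tag{H}$$
The main example is the simple random walk on $\mathbb Z^2$. There $u_n=\big(4^{-n}\binom{2n}{n}\big)^2\sim 1/(\pi n)$, so (H) holds.

The environment is an i.i.d. family $(\omega_{n,x})_{n\ge1,\,x\in\mathbb Z^d}$ with law $\mathbb P$ and expectation $\mathbb E$. It has mean $0$ and variance $1$, and $\lambda(\beta)=\log\mathbb Ee^{\beta\omega}$ is finite for some $\beta=\beta_0>0$. The normalized partition function is
$$W_N(\beta)=E\Big[\prod_{n=1}^N e^{\beta\omega_{n,S_n}-\lambda(\beta)}\Big].$$

**Theorem.** *Assume (H), and let $\beta_N=\hat\beta/\sqrt{R_N}$.*

1. *If $0<\hat\beta<1$, then $\log W_N(\beta_N)$ converges in law to $\mathcal N(-v/2,v)$, where $v=\log\frac1{1-\hat\beta^2}$.*
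2. *If $\hat\beta\ge1$, then $W_N(\beta_N)\to0$ in probability.*

Taking the simple random walk on $\mathbb Z^2$ gives both assertions of Theorem 1.1 in [CD].

### Previous proofs

The result is due to Caravenna, Sun and Zygouras [CSZ1, Theorem 2.8], for walks satisfying a local limit theorem. Their proof uses chaos expansions and the fourth moment theorem. Caravenna and Cottini [CC] simplified it by approximating $\log W_N$ with an explicit polynomial chaos. Dunlap and Gu [DG] obtained the continuum analogue through a forward-backward SDE.

The simplest proof I know of is that of Cosco and Donadini [CD]. They approximate $W_N$ by a product of partition functions on disjoint time windows and apply the classical central limit theorem. The three discrete proofs are surveyed in [CSZ2]. The product strategy has since been used for correlated environments [CCD] and for the critical stochastic heat flow [GT].

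### What is new

We keep the product strategy of [CD] and replace each of its technical steps.

| Step | In [CD] | Here |
|---|---|---|
| Factorization | Three-replica estimate, using the local limit theorem, a spatial cutoff and Hölder's inequality | One inequality, valid for every walk (Lemma 2) |
| Lindeberg's condition | Hypercontractivity of polynomial chaos, with constant tending to $1$ | Truncation and a contraction (Lemma 3) |
| Gaussian limit | Expansion of the logarithm, a Wasserstein bound and a law of large numbers | One characteristic function |
| Limiting variance | Asymptotics of each factor and a Riemann sum | Read off from $\lim\mathbb EW_N^2$ |
| $\hat\beta\ge1$ | Referred to [CSZ1] | Jensen's inequality in time |

The new ingredients are Lemmas 2 and 3. Neither uses any information on the shape of $p_n$, which is why (H) suffices. In particular, the local limit hypothesis of [CSZ1] is not needed for the one-point polymer theorem (see Remark 1). We do not treat the multi-point or pinning results of [CSZ1].

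Apart from basic facts on weak convergence and uniform integrability, we quote only the Azuma–Hoeffding inequality [A]: if $D_1,\dots,D_k$ are martingale differences and $|D_i|\le a_i$ for constants $a_i$, then
$$\mathbb P\Big(\Big|\sum_i D_i\Big|>y\Big)\le2\exp\Big(-\frac{y^2}{2\sum_i a_i^2}\Big)\qquad(y>0).$$

## 2. Setup and second moments

We suppress the dependence on $N$, and norms are taken under $\mathbb P$. With $\beta=\beta_N$, set
$$\eta_{n,x}=e^{\beta\omega_{n,x}-\lambda(\beta)}=1+\sigma\zeta_{n,x},\qquad\sigma^2=\operatorname{Var}\eta,$$
$$r_n=\sigma^2R_n,\qquad\varepsilon=\sigma^2\max_{n\le N}nu_n .$$

As $\beta\to0$ we have $(e^{\beta\omega}-1)/\beta\to\omega$ in $L^2$, because $|\omega|e^{\beta_0\omega_+/4}\in L^2$ is a dominating function. Hence $\sigma\sim\beta_N$ and $\zeta\to\omega$ in $L^2$. Together with (H), this gives
$$r_N\to\hat\beta^2,\qquad\varepsilon\to0,\qquad\zeta^2\text{ is uniformly integrable as }N\to\infty. \tag{1}$$
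Since $\sigma^2u_n\le\varepsilon/n$, we also have
$$r_t-r_s\le\varepsilon\,\frac{t-s}{s+1}\qquad(0\le s\le t\le N). \tag{2}$$

All time intervals are intervals of integers, and $(s,t]$ is empty if $t\le s$. For a finite set $A$ of positive times, define
$$Z_A=E\Big[\prod_{n\in A}\eta_{n,S_n}\Big],\qquad W_n=Z_{(0,n]},\qquad m_n=\mathbb EW_n^2 .$$
Each $Z_A$ is positive with mean one, and disjoint sets give independent variables. If $\mathcal F_B$ is generated by the environment at times in $B$, then $\mathbb E[Z_A\mid\mathcal F_B]=Z_{A\cap B}$. In particular,
$$\|Z_A-Z_B\|_2^2=\mathbb EZ_A^2-\mathbb EZ_B^2\qquad(B\subset A). \tag{3}$$

Averaging over the environment and expanding the product gives
$$\mathbb EZ_A^2=E^{\otimes2}\prod_{n\in A}\big(1+\sigma^2\mathbf 1_{\{S_n=S_n'\}}\big)=\sum_{I\subset A}w(I), \tag{4}$$
where $w(\emptyset)=1$ and, with $n_0=0$,
$$w(\{n_1<\dots<n_k\})=\prod_{i=1}^k\sigma^2u_{n_i-n_{i-1}} .$$

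Both parts of the Theorem will follow from one statement.

**Proposition.** *Let $T=T_N\le N$ satisfy $r_T\to b\in(0,1)$. Then $\log W_T$ converges in law to $\mathcal N(-v/2,v)$, where $v=\log\frac1{1-b}$.*

Fix such a sequence $T$ and a number $\rho\in(b,1)$. We consider only $N$ so large that $r_T\le\rho$. Constants $C$ do not depend on $N$ or on the time indices.

The first lemma is the standard second-moment computation (see [CSZ2, §2.2]), with its error term.

**Lemma 1.** *For all $n\le T$,*
$$0\le\frac1{1-r_n}-m_n\le C\varepsilon .$$

*Proof.* A set $I\subset(0,n]$ of size $k\ge1$ is described by $k$ positive gaps with sum at most $n$. The total weight of these sets therefore lies between $r_{\lfloor n/k\rfloor}^k$ and $r_n^k$. By (2), $r_n-r_{\lfloor n/k\rfloor}\le k\varepsilon$, so the two bounds differ by at most $k^2\rho^{k-1}\varepsilon$. Sum over $k$. ∎

Using (2) once more, we obtain
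$$m_n\le C\ \ (n\le T),\qquad m_T\to\frac1{1-b},\qquad m_t-m_s\le C\varepsilon\ \ \big(s\le t\le\min(2s,T)\big). \tag{5}$$

## 3. Factorization

Erasing the environment in a time slice is a familiar way to decouple a polymer; see [V, J, JL]. The observation here is that, when the slice is $(s,2s]$, the cost of erasing it also bounds the remaining dependence on the position $S_s$.

**Lemma 2.** *For all integers $s\ge0$ and $t\ge2s$,*
$$\big\|W_t-W_s\,Z_{(2s,t]}\big\|_1\le2\sqrt{m_t\,(m_{2s}-m_s)} .$$

*Proof.* Let $B=(2s,t]$, $A=(0,s]\cup B$ and $\Delta=\|W_t-Z_A\|_2$.

*Erasing the slice.* By (3) and (4), $\Delta^2$ is the total weight of the sets $I\subset(0,t]$ that meet $(s,2s]$. Cut such a set at its last point $n$ in $(s,2s]$, and put
$$I_1=I\cap(0,n],\qquad I_2=(I\cap(n,t])-n .$$
The pair $(I_1,I_2)$ determines $I$, and $w(I)=w(I_1)w(I_2)$. The possible sets $I_1$ have total weight $m_{2s}-m_s$, and $I_2\subset(0,t]$. Hence
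$$\Delta^2\le(m_{2s}-m_s)\,m_t .$$
It remains to prove that $\|Z_A-W_sZ_B\|_1\le\Delta$.

*Forgetting the position.* Put
$$W_s(x)=E\Big[\mathbf 1_{\{S_s=x\}}\prod_{n=1}^s\eta_{n,S_n}\Big],\qquad V_x=E\Big[\prod_{n\in B}\eta_{n,\,x+S_{n-s}}\Big].$$
By the Markov property,
$$Z_B=\sum_xp_s(x)V_x,\qquad Z_A-W_sZ_B=\sum_xW_s(x)\,(V_x-Z_B).$$
The variable $W_s(x)$ is nonnegative, has mean $p_s(x)$, and is independent of $V_x-Z_B$. The Cauchy–Schwarz inequality, followed by the variance identity for the probability measure $p_s$, gives
$$\|Z_A-W_sZ_B\|_1^2\le\sum_xp_s(x)\,\mathbb E(V_x-Z_B)^2=\sum_xp_s(x)\,\mathbb EV_x^2-\mathbb EZ_B^2 .$$
By translation invariance, every $V_x$ has the law of $Z_{(s,t-s]}$. So $\mathbb EV_x^2\le\mathbb EZ_{(s,t]}^2$ by (3), and the right side is at most
$$\mathbb EZ_{(s,t]}^2-\mathbb EZ_B^2=\|Z_{(s,t]}-Z_B\|_2^2=\big\|\mathbb E[W_t-Z_A\mid\mathcal F_{(s,t]}]\big\|_2^2\le\Delta^2 .$$
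This proves the lemma. ∎

Combining Lemma 2 with (5), we get
$$\big\|W_t-W_s\,Z_{(2s,t]}\big\|_1\le C\sqrt\varepsilon\qquad\text{for all }0\le s\le t\le T. \tag{6}$$
If $t<2s$, then $Z_{(2s,t]}=1$ and (6) follows directly from (3) and (5).

## 4. Uniform integrability

A centered partition function is a martingale whose increments contain shorter partition functions. We apply a classical truncation for martingales (compare [B, §23]) and use $\rho<1$ to close the resulting inequality.

**Lemma 3.** *Let*
$$X_{s,t}=\frac{Z_{(s,t]}-1}{\sqrt{r_t-r_s}} .$$
*The variables $X_{s,t}^2$ and $W_t^2$, over all large $N$ and all $0\le s<t\le T$, are uniformly integrable.*

*Proof.* For a random variable $X$ and a family $\mathcal Y$ of random variables, put
$$\tau_K(X)=\|(|X|-K)_+\|_2,\qquad\tau_K(\mathcal Y)=\sup_{X\in\mathcal Y}\tau_K(X),\qquad\tau(\mathcal Y)=\lim_{K\to\infty}\tau_K(\mathcal Y).$$
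The squares of the members of $\mathcal Y$ are uniformly integrable exactly when $\tau(\mathcal Y)=0$. Also, $\tau_K(X)\le\tau_K(X')+\|X-X'\|_2$ for any $X,X'$.

Let $\mathcal X$ and $\mathcal W$ be the families of all the $X_{s,t}$ and all the $W_n$, $n\le T$. By (5), $\tau(\mathcal W)<\infty$. It therefore suffices to prove
$$\tau(\mathcal W)\le\sqrt\rho\;\tau(\mathcal X)\qquad\text{and}\qquad\tau(\mathcal X)\le\tau(\mathcal W). \tag{7}$$
The first inequality holds because $W_0=1$ and $0<W_n\le1+\sqrt\rho\,|X_{0,n}|$ for $n\ge1$.

For the second, apply the identity $\prod_n a_n-1=\sum_n(a_n-1)\prod_{j>n}a_j$ to the weights along the path. This gives
$$X_{s,t}=\sum_{s<n\le t}\sum_xc_{n,x}\,\zeta_{n,x}\,W^{n,x}, \tag{8}$$
where
$$c_{n,x}=\frac{\sigma p_n(x)}{\sqrt{r_t-r_s}},\qquad W^{n,x}=E\Big[\prod_{n<j\le t}\eta_{j,\,x+S_{j-n}}\Big].$$
Note that $\sum c_{n,x}^2=1$. The variable $W^{n,x}$ has the law of $W_{t-n}$ and depends only on the environment after time $n$.

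Fix $K>0$. Let $\bar\zeta_{n,x}$ be $\zeta_{n,x}$ clipped to $[-K,K]$ and then centered, so that $|\bar\zeta|\le2K$ and $\|\zeta-\bar\zeta\|_2\le\tau_K(\zeta)$. Define
$$\bar X_{s,t}=\sum_{s<n\le t}\sum_xc_{n,x}\,\bar\zeta_{n,x}\,(W^{n,x}\wedge K).$$
List the sites $(n,x)$ by decreasing $n$, breaking ties arbitrarily. In this order, the terms of both $X_{s,t}$ and $\bar X_{s,t}$ are martingale differences. (If $p_n$ has infinite support, the sums converge absolutely in $L^2$, and the next two bounds pass to the limit from finite subsums.)

The Azuma–Hoeffding inequality gives
$$\mathbb P(|\bar X_{s,t}|>y)\le2e^{-y^2/(8K^4)} .$$
So, for fixed $K$, the family of all the $\bar X_{s,t}$ has $\tau=0$.

To bound the remainder, write at each site
$$\zeta W-\bar\zeta\,(W\wedge K)=\zeta\,(W-K)_++(\zeta-\bar\zeta)(W\wedge K).$$
The two factors in each product on the right are independent, and martingale differences are orthogonal. Using $\sum c_{n,x}^2=1$ and (5), we get
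$$\|X_{s,t}-\bar X_{s,t}\|_2\le\tau_K(\mathcal W)+C\,\tau_K(\zeta).$$

Hence $\tau(\mathcal X)\le\tau_K(\mathcal W)+C\sup_N\tau_K(\zeta)$. Letting $K\to\infty$ and using (1) proves the second inequality in (7). ∎

## 5. Proof of the Proposition

**Independent factors.** Let $M=\lceil\varepsilon^{-1/4}\rceil$, so that $M\to\infty$, and set
$$t_k=\max\{n\le T:\ r_n\le k/M\}\qquad(0\le k\le M).$$
Then $t_0=0$ and $t_M=T$. By (2), each step of $n\mapsto r_n$ is at most $\varepsilon$. So for large $N$,
$$r_{t_k}-r_{t_{k-1}}\le1/M+\varepsilon\le2/M .$$
Define
$$1+U_k=Z_{(2t_{k-1},\,t_k]},\qquad Y=\prod_{k=1}^M(1+U_k).$$
The $U_k$ are independent, centered and greater than $-1$. By telescoping,
$$W_T-Y=\sum_{k=1}^M\big(W_{t_k}-W_{t_{k-1}}(1+U_k)\big)\prod_{j>k}(1+U_j).$$
In each term, the last product is positive, has mean one, and is independent of the factor before it. So (6) gives
$$\|W_T-Y\|_1\le CM\sqrt\varepsilon\to0. \tag{9}$$

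**Lindeberg's condition.** Either $U_k=0$, or $MU_k^2\le2X_{2t_{k-1},t_k}^2$. By Lemma 3, the variables $MU_k^2$ are uniformly integrable. In particular, $v_k:=\mathbb EU_k^2\le C/M$. For every $L>0$,
$$\delta_N:=\sum_{k=1}^M\mathbb E\min(U_k^2,|U_k|^3)\le\frac{L^{3/2}}{\sqrt M}+\max_k\mathbb E\big[MU_k^2;\ MU_k^2>L\big].$$
Letting $N\to\infty$ and then $L\to\infty$ shows that $\delta_N\to0$.

**The characteristic function.** Fix $\theta\in\mathbb R$ and put $a=(\theta^2+i\theta)/2$. For all $y>-1$,
$$\big|(1+y)^{i\theta}-1-i\theta y+ay^2\big|\le C_\theta\min(y^2,|y|^3).$$
This is Taylor's formula when $|y|\le1/2$, and it follows from $|(1+y)^{i\theta}|=1$ otherwise. Taking expectations,
$$\big|\mathbb E(1+U_k)^{i\theta}-e^{-av_k}\big|\le C_\theta\big(\mathbb E\min(U_k^2,|U_k|^3)+v_k^2\big).$$
Both numbers on the left have modulus at most one, so the errors add when we multiply over $k$:
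$$\Big|\mathbb Ee^{i\theta\log Y}-e^{-a\sum_kv_k}\Big|\le C_\theta\,(\delta_N+C/M)\to0. \tag{10}$$

**The variance.** The sums $\sum_kv_k$ are bounded. Consider any subsequence along which they converge, say to $v$. Since $e^{-av}$ is the characteristic function of $G\sim\mathcal N(-v/2,v)$, (9) and (10) show that $W_T\to e^G$ in law along this subsequence. By Lemma 3, $W_T^2$ is uniformly integrable, so (5) gives
$$e^v=\mathbb Ee^{2G}=\lim m_T=\frac1{1-b}.$$
Thus $v$ does not depend on the subsequence, and $W_T\to e^G$ in law along the whole sequence. Since $e^G>0$, we may take logarithms. ∎

## 6. Proof of the Theorem

For $\hat\beta<1$, apply the Proposition with $T=N$ and $b=\hat\beta^2$.

For $\hat\beta\ge1$ we bound a fractional moment, as in [CSZ1], but we shorten the polymer instead of lowering $\beta$. Fix $b\in(0,1)$ and let $T=\max\{n\le N:r_n\le b\}$. Since $r_N\to\hat\beta^2>b$ and the steps of $r$ are at most $\varepsilon$, we have $r_T\to b$.

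Now $\mathbb E[W_N\mid\mathcal F_{(0,T]}]=W_T$, and $\sqrt{W_T}$ is bounded in $L^2$. Jensen's inequality and the Proposition therefore give
$$\mathbb E\sqrt{W_N}\le\mathbb E\sqrt{W_T}\longrightarrow\mathbb Ee^{G/2}=e^{-v/8}=(1-b)^{1/8}.$$
Letting $b\uparrow1$ shows that $\mathbb E\sqrt{W_N}\to0$. Hence $W_N\to0$ in probability. ∎

## 7. Remarks on the hypotheses

**Remark 1 (the walk).** Condition (H) holds whenever $R_n$ diverges and is slowly varying. Indeed, convolution with $p_1$ is a contraction on $\ell^2$, so $u_n$ is nonincreasing. Therefore
$$nu_n\le2\,(R_n-R_{\lfloor n/2\rfloor})=o(R_n).$$
Since $R_n$ increases to infinity, this implies $\max_{n\le N}nu_n=o(R_N)$. Thus the marginal overlap condition of [CSZ1, Definition 2.7] is by itself sufficient for the Theorem.

**Remark 2 (the environment).** The exponential form of the weights was used only to obtain (1). The proof applies to any positive i.i.d. weights of mean one, with law depending on $N$, that satisfy (1). No moment of $\zeta$ beyond the second is required.
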